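# The Lecomte–Ovsienko cohomology theorem in higher degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecomte and Ovsienko computed the first cohomology of $\mathrm{Vect}(\mathbb R^n)$, relative to $sl_{n+1}$, with coefficients in differential operators between spaces of symbols. We compute this cohomology, with an explicit basis, in every degree $p\le\max\{n-1,\ 2n-2-\lfloor\sqrt{4n-3}\rfloor\}$ and for all orders of symbols. We deduce the absolute cohomology on any $n$-manifold in the same range. The range is optimal up to the constant in front of $\sqrt n$.

## 1. Introduction

Let $M$ be a manifold of dimension $n\ge2$. Let $\mathcal S^k$ be the space of smooth functions on $T^*M$ that are homogeneous polynomials of degree $k$ on the fibres. Let $\mathcal D_{k,l}$ be the $\mathrm{Vect}(M)$-module of differential operators $\mathcal S^k\to\mathcal S^l$. As in [LO1], all cochains are *differentiable*: the map $(X_1,\dots,X_p,a)\mapsto c(X_1,\dots,X_p)a$ is a multidifferential operator of finite order. Put
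$$\mathcal H^p_{k,l}=H^p(\mathrm{Vect}(\mathbb R^n),sl_{n+1};\mathcal D_{k,l}),$$
where $sl_{n+1}$ is the algebra of projective vector fields.

### Previous results

Theorem II of [LO1] determines the obstructions to an equivariant symbol map:

> For $n\ge2$, $\mathcal H^1_{k,l}=\mathbb R$ if $k-l=2$, or if $k-l=1$ and $l\ne0$. Otherwise $\mathcal H^1_{k,l}=0$.

The same authors computed $H^1(\mathrm{Vect}(M);\mathcal D_{k,l})$ for every $M$ [LO2]. Lecomte computed $H^*(sl_{n+1};\mathcal D_{k,l})$ [Le]. Agrebaoui, Ammar and Ovsienko studied products of the degree-one classes as obstructions to deformations [AAO]. The degree-one problem for skew-symmetric tensors is solved in [AAL]. In higher degrees, the computations of these groups that I know concern only $n=1$ [FF, Bo].

For tensor coefficients, in place of differential operators, Fuks computed the cohomology for large $n$ [Fu]; see also [Me, Do]. We use his theorem below.

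### New results

Use coordinates $(q^i,\xi_i)$ on $T^*\mathbb R^n$, and write $\partial_i=\partial/\partial q^i$ and $\partial^i=\partial/\partial\xi_i$. Define
$$c_1(X)=(\partial_i\partial_jX^r)\,\xi_r\,\partial^i\partial^j,$$
$$c_2(X)=(\partial_i\partial_j\partial_mX^r)\,\xi_r\,\partial^i\partial^j\partial^m-3(\partial_i\partial_jX^r)\,\partial^i\partial^j\partial_r,$$
$$\omega_m(X_1,\dots,X_m)=\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\operatorname{tr}\big(A(X_{\pi1})\cdots A(X_{\pi m})\big),\qquad A(X)^r_j=(\partial_i\partial_jX^r)\,\partial^i .$$
The cochains $c_1,c_2$ are the known cocycles, in the form given in [AAO]. The cochains $c_1,c_2,\omega_m$ lower the order of a symbol by $1,2,m$ respectively. We will see that all of them are cocycles relative to the affine algebra, and that cohomology relative to the affine algebra is canonically $\mathcal H^*_{k,l}$. Cup products are taken using composition of operators. Set
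$$\rho(n)=\max\{\,n-1,\ 2n-2-\lfloor\sqrt{4n-3}\rfloor\,\}.$$

**Theorem A.** Let $n\ge2$, $k,l\ge0$ and $p\le\rho(n)$. A basis of $\mathcal H^p_{k,l}$ is given by the products
$$\omega_{m_1}\cup\dots\cup\omega_{m_j}\cup c_1^{\,a}\cup c_2^{\,b}\tag{1}$$
with $j\ge0$, odd integers $3\le m_1<\dots<m_j$, exponents $a,b\in\{0,1\}$, $a\le l$, and
$$\textstyle\sum m_i+a+b=p,\qquad \sum m_i+a+2b=k-l.$$
Thus $\dim\mathcal H^p_{k,l}$ is the coefficient of $z^p\zeta^{k-l}$ in
$$(1+z\zeta)^{\min(l,1)}\,(1+z\zeta^2)\prod_{i\ge1}\big(1+(z\zeta)^{2i+1}\big).$$
In particular, $\mathcal H^p_{k,l}=0$ unless $k-l\in\{p,p+1\}$.

Theorem II is the case $p=1$. The range does not depend on $k$ or $l$. For example, $\rho(3)=2$, $\rho(10)=12$ and $\rho(100)=179$.

**Theorem B.** Let $U(M)$ be the unitary frame bundle of $TM\otimes\mathbb C$. Then
$$H^*(\mathrm{Vect}(M);\mathcal D_{k,l})\cong H^*(U(M);\mathbb R)\otimes\mathcal H^*_{k,l}.$$
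So Theorem A determines the left side in all degrees $\le\rho(n)$. For example, if $M$ is connected and $n\ge3$, then
$$H^2(\mathrm{Vect}(M);\mathcal D_{k,l})\cong\begin{cases}H^1(M)\oplus H^2(M),&k=l,\\ \mathbb R\oplus H^1(M),&k-l=2,\text{ or }k-l=1\text{ and }l\ge1,\\ \mathbb R,&k-l=3\text{ and }l\ge1,\\0,&\text{otherwise.}\end{cases}$$

**Theorem C.**

1. Suppose $n+1=\kappa(\kappa+1)/2$ for an integer $\kappa\ge2$. Take $l=0$ and $k=2n+1-\kappa$. Then the products (1) fail to be a basis for $p=k-1$ or for $p=k$. So for infinitely many $n$, the conclusion of Theorem A fails in some degree below $2n-\sqrt{2n}+2$.
2. If $n=2$ and $l\ge2$, then $\dim\mathcal H^2_{l+3,l}\ge2$, whereas the formula of Theorem A would give $1$. So $\rho(2)=1$ is optimal.

We do not determine the cohomology in degrees above $\rho(n)$.

The proof of Theorem A has three steps. Section 2 reduces the problem to a finite-dimensional complex. Section 3 computes its cohomology for large $n$ using graphs, in the spirit of [Fu, Ma]. Section 4 bounds the effect of the relations among graphs that hold in dimension $n$.

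## 2. Reduction to a finite-dimensional complex

Let $V=\mathbb R^n$. Let $L_0\supset L_1$ be the algebras of polynomial vector fields vanishing at $0$ to order at least $1$ and $2$. Write
$$\mathfrak g=sl_{n+1}=V\oplus gl(V)\oplus\mathfrak u,\qquad\mathfrak u\subset L_1,\qquad \mathfrak{aff}=V\oplus gl(V).$$
Let $T=S(V^*)\otimes S^kV$ be the module of polynomial symbols. Let $N$ be the $L_0$-module of linear maps $T\to S^lV$ that depend on a finite jet at $0$. Here $L_1$ acts trivially on $S^lV$. Define
$$C^*=C^*(L_1;N)^{gl(V)}=\mathrm{Hom}_{gl(V)}(\Lambda^*L_1\otimes T,\,S^lV).$$
Invariance under the Euler field shows that $C$ is finite-dimensional.

**Proposition 1.** Evaluation at $0$ identifies $C^*(\mathrm{Vect}(\mathbb R^n),\mathfrak{aff};\mathcal D_{k,l})$ with $C$. The inclusion of the $\mathfrak g$-relative subcomplex is a quasi-isomorphism. Hence $\mathcal H^*_{k,l}=H^*(C)$.

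*Proof.* Let $\mathfrak h$ be $\mathfrak{aff}$ or $\mathfrak g$. A translation-invariant cochain $c$ is determined by its value at $0$, which can be any functional of finite order. Since $\mathfrak h$ is stable under translations, the conditions $\iota_Xc=L_Xc=0$ for all $X\in\mathfrak h$ hold everywhere if they hold at $0$. So the $\mathfrak h$-relative complex is $C^*(L_0,\mathfrak h\cap L_0;N)$. This is $C$ when $\mathfrak h=\mathfrak{aff}$, and the $\mathfrak u$-relative subcomplex of $C$ when $\mathfrak h=\mathfrak g$.

The Hochschild–Serre filtration of $C$ for $\mathfrak u\subset L_1$ has
$$E_1^{a,b}=\mathrm{Hom}_{gl(V)}\big(H_b(\mathfrak u;Y),S^lV\big),\qquad Y=\Lambda^a(L_1/\mathfrak u)\otimes T.$$
The row $b=0$ is the relative subcomplex. It suffices to show that the other rows vanish, and we may complexify.

The space $L_1/\mathfrak u$ is the quotient of all polynomial vector fields by $\mathfrak g$. So $Y$ is a $\mathfrak g$-module. Its grading by the Euler field is bounded below and has finite-dimensional pieces. Hence $Y$ is the direct sum of its generalized eigenspaces for the centre $Z(\mathfrak g)$.

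We use the argument of Casselman and Osborne [CO]. Each $z\in Z(\mathfrak g)$ is congruent modulo $\mathfrak uU(\mathfrak g)$ to some $\varphi(z)\in Z(gl(V))$. Taking a free $U(\mathfrak g)$-resolution of $Y$ shows that $z$ acts on $H_b(\mathfrak u;Y)$ as $\varphi(z)$.

Let $F_l$ be the $l$-th Cartan power of the adjoint representation, and let $\chi$ be its central character. Since $F_l/\mathfrak uF_l=S^lV$, the element $\varphi(z)$ acts on $S^lV$ by $\chi(z)$. So only the generalized eigenspace $Y_\chi$ contributes to $E_1^{a,b}$.

Choose a Borel subalgebra containing $V$ and the diagonal matrices. Its roots have Euler degree $\le0$, and the highest weight $\lambda$ of $F_l$ has degree $-l$. If $Y_\chi\ne0$, its lowest-degree part contains a highest weight vector, say of weight $\mu$. By Harish-Chandra's theorem, $\mu$ lies in the dot orbit of the dominant integral weight $\lambda$. So $\lambda-\mu$ is a sum of positive roots, and $Y_\chi$ lies in degrees $\ge-l$. For $b>0$, the space $\Lambda^b\mathfrak u\otimes Y_\chi$ therefore lies in degrees $>-l$, and contains no copy of $S^lV$. ∎

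**Proof of Theorem B.** We adapt the classical argument for tensor coefficients [Lo]. Differentiable cochains are the finite-order cochains of the Lie algebroid $J^\infty TM$, with coefficients in the natural bundle with fibre $N$. This algebroid is the Atiyah algebroid of the infinite frame bundle.

The exponential map of a torsion-free connection reduces the structure group of that bundle to $GL(V)$. Hence $J^\infty TM=J^1TM\ltimes\mathcal L$, where $\mathcal L$ is the bundle of Lie algebras associated with $L_1$.

The finite-order cochain complex $C^*(L_1;N)$ decomposes as $\bigoplus_E E\otimes C_E$. Here $E$ runs over the irreducible rational $GL(V)$-modules and $C_E$ is a finite-dimensional multiplicity complex. The global complex is therefore
$$\bigoplus_E C^*(J^1TM;E)\otimes C_E .$$
For nontrivial $E$ we have $H^*(gl(V);E)=0$. The Hochschild–Serre filtration for $\mathrm{End}(TM)\subset J^1TM$ then gives $H^*(J^1TM;E)=0$. For trivial $E$ we have $C_E=C$. So the cohomology is $H^*(J^1TM)\otimes H^*(C)$.

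The same argument with $N=\mathbb R$ gives $H^*(J^1TM)=H^*(\mathrm{Vect}(M);C^\infty(M))$. By Losik's theorem [Lo], this differentiable cohomology is $H^*(U(M);\mathbb R)$.

Finally, $SU(n)$ is 2-connected and the real first Chern class of $TM\otimes\mathbb C$ vanishes. For connected $M$ this gives
$$H^1(U(M))=\mathbb R\oplus H^1(M),\qquad H^2(U(M))=H^1(M)\oplus H^2(M).$$
The formula for $H^2$ now follows from Theorem A, which is proved below. ∎

## 3. The graph complex

### 3.1. The differential

Encode $\phi\in N$ by its value on $e^{\langle q,\eta\rangle}\langle x,\xi\rangle^k$, where $x\in V$ and $\eta\in V^*$. This value is a polynomial $\phi(x,\eta,\xi)$ of degree $k$ in $x$ and degree $l$ in $\xi$. Its degree $r$ in $\eta$ is the order of differentiation. A field $X\in L_1$ acts by
$$-\eta_jX^j(\partial_\eta)+x^i(\partial_iX^j)(\partial_\eta)\,\partial_{x^j}.$$

Let $Q(q)=\sum_{m\ge2}Q_m(q,\dots,q)/m!$ be the universal element of $L_1$. The components of the maps $Q_m:S^mV\to V$ are the odd generators of $C^*(L_1)$. The differential is $d=d_0+d_1+d_2+\cdots$, where $d_0Q=-Q^i\partial_iQ$ and, for $m\ge2$,
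$$d_{m-1}=-\frac1{m!}\,\eta_j\,Q^j_m(\partial_\eta,\dots,\partial_\eta)+\frac1{(m-1)!}\,Q^j_m(x,\partial_\eta,\dots,\partial_\eta)\,\partial_{x^j}.\tag{2}$$
The operator $d_i$ lowers $r$ by $i$.

By the first fundamental theorem of invariant theory, $C$ is spanned by complete contractions. We draw them as graphs:

- Each $Q_m$ is a *vertex* with one output and $m\ge2$ unordered inputs. Vertices are odd, and their number is the cochain degree.
- There are two *sinks* $\eta$ and $\xi$, with $r$ and $l$ unordered inputs. They are not counted as vertices.
- Every output is joined to an input. The $k$ remaining inputs are *leaves*, labelled $x$.

Counting inputs and outputs gives
$$k-l=r+\sum_{\text{vertices}}(m-1).\tag{3}$$

Let $G$ be the vector space spanned by these graphs. The differential is an operation on graphs that does not depend on $n$; in particular, $d_0$ splits a vertex into two. We obtain a surjection of complexes $G\to C$, which for fixed $k,l$ is bijective when $n$ is large.

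Removing the sinks breaks a graph into rooted trees and *wheels*, that is, connected graphs with one oriented cycle. Call a graph *binary* if every vertex has two inputs. We use the following known theorem.

**Theorem F** ([Fu]; in this form [Me], see also [Do]). The $d_0$-cohomology of the complex of rooted trees, or of wheels, with distinctly labelled leaves is the span of the binary graphs modulo the Jacobi relation. For trees it is the Lie operad, with shifted parity. For wheels it has as a basis the cyclic words $\operatorname{tr}\big(Q_2(z_1,\cdot)\cdots Q_2(z_m,\cdot)\big)$ in the leaves $z_i$.

Taking coinvariants of finite groups is exact, so Theorem F also applies to repeated labels, even or odd.

### 3.2. The cohomology of $G$

Put
$$y=Q_2(x,x),\quad \tau=\langle x,\eta\rangle,\quad\sigma=\langle y,\eta\rangle,\quad t=\langle x,\xi\rangle,\quad\gamma=\langle y,\xi\rangle,\quad w_m=\operatorname{tr}Q_2(x,\cdot)^m .$$
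The variables $\tau,t$ are even and $\sigma,\gamma$ are odd. Also $w_m=0$ for even $m$.

Up to nonzero constants, the cochains $c_1,c_2,\omega_m$ with target $\mathcal S^l$ are
$$l\gamma t^{l-1},\qquad l\langle Q_3(x,x,x),\xi\rangle t^{l-1}-3\sigma t^l,\qquad w_mt^l.$$
They are cocycles, because
$$d_0Q_2=0,\qquad d_0Q_3(x,x,x)=3Q_2(x,y),\qquad d(\sigma t^l)=l\langle Q_2(x,y),\xi\rangle t^{l-1}.$$

**Proposition 2.** In every degree, the products (1) form a basis of $H^*(G,d)$.

*Proof.* Fix $l$, sum over $k$, and filter by $r$. The free Lie superalgebra on one odd generator is two-dimensional. So by Theorem F, the tree classes are $x,y$ and the wheel classes are $w_1,w_3,w_5,\dots$. The Künneth formula gives
$$E_1=H(G,d_0)=\mathbb R[\tau]\otimes\Lambda(\sigma)\otimes B,\qquad B=\mathrm{span}(t^l,\gamma t^{l-1})\otimes\Lambda(w_1,w_3,\dots),$$
where $\gamma t^{l-1}$ is omitted if $l=0$. A binary graph vanishes in $E_1$ if it contains the subtree $Q_2(x,y)$, or a wheel component with an even number of vertices.

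Consequently $y^j\partial_{x^j}$ acts on $B$ as $\gamma\partial_t$: applied to $\gamma$ it creates $Q_2(x,y)$, and applied to $w_m$ it creates a wheel with $m+1$ vertices. Put $\nabla=w_1+\gamma\partial_t$. By (2),
$$d_1=-\tfrac12\eta_jQ^j_{ab}\,\partial_{\eta_a}\partial_{\eta_b}+Q^j_{ia}x^i\,\partial_{x^j}\partial_{\eta_a}.$$
Let $f\in B$. On $\tau^rf$, the first term gives $-\binom r2\sigma\tau^{r-2}f$. The second gives $rw_1\tau^{r-1}f+r\,y^j\partial_{x^j}(\tau^{r-1}f)$. On $\sigma\tau^rf$, every term in which a derivative hits $\sigma$ contains $Q_2(x,y)$ or $w_2$, and so vanishes. Therefore
$$d_1(\tau^rf)=r\tau^{r-1}\nabla f+\tbinom r2\sigma\tau^{r-2}f,\qquad d_1(\sigma\tau^rf)=-r\sigma\tau^{r-1}\nabla f .$$

The complex $(B,\nabla)$ is acyclic, with contracting homotopy $\partial/\partial w_1$. Hence the cohomology of $(\mathbb R[\tau]\otimes B,\ \partial_\tau\nabla)$ is $B/\nabla B$, placed in $\tau$-degree $0$. Both the subcomplex $\sigma\mathbb R[\tau]B$ of $E_1$ and the quotient by it are of this form, and the elements of $B$ are $d_1$-cycles. So
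$$E_2=\Lambda(\sigma)\otimes B/\nabla B\cong\Lambda(\sigma)\otimes\mathrm{span}(t^l,\gamma t^{l-1})\otimes\Lambda(w_3,w_5,\dots).$$
By (3), a binary graph of degree $p$ satisfies $p+r=k-l$. The $i$-th differential of the spectral sequence changes $p+r$ by $1-i$. Hence $E_2=E_\infty$.

Left cup product with $c_1$, or with $\omega_m$, is up to a nonzero constant the operator
$$\xi_jQ_2^j(\partial_\xi,\partial_\xi),\qquad\text{or}\qquad \operatorname{tr}Q_2(\partial_\xi,\cdot)^m .$$
These are graph operations that preserve $r$. If a derivative in the second operator hits $\gamma$, it produces a wheel with $m+1$ vertices, which vanishes in $E_1$. So the leading class of (1) is a nonzero multiple of
$$w_{m_1}\cdots w_{m_j}\,\gamma^a\sigma^b\,t^{l-a}.$$
These monomials form a basis of $E_\infty$. ∎

## 4. Proof of Theorem A

Let $K=\ker(G\to C)$ and $\rho_0=2n-2-\lfloor\sqrt{4n-3}\rfloor$. The complex $K$ can be nonzero from degree $n$ on. The main point is that it stays acyclic almost twice as far.

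**Proposition 3.** $H^p(K,d)=0$ for $p\le\rho_0+1$.

To prove this, we resolve $K$ by graph complexes with additional legs.

### 4.1. A resolution of $K$

A *diagram module* $\mathcal M$ assigns a vector space $\mathcal M(I,J)$ to each pair of finite sets, functorially in bijections. It carries natural, mutually commuting *insertion maps*
$$\mathcal M(I,J)\to\mathcal M(I\sqcup\{i\},J\sqcup\{j\}).$$
Let $Z$ be a family of representations of the groups $S_a\times S_b$. The *free* module on $Z$ assigns to $(I,J)$ the direct sum, over all partial matchings between $I$ and $J$, of $Z$ evaluated on the unmatched elements.

Let $\mathcal I(I,J)$ be the space of $GL(V)$-invariant polynomials that have degree $k$ in $x\in V$ and are multilinear in vectors $(v_i)_{i\in I}$ and covectors $(f_j)_{j\in J}$. Insertion is multiplication by $\langle v_i,f_j\rangle$. Take a minimal free resolution
$$\cdots\to P_2\to P_1\to P_0\to\mathcal I\to0,$$
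with $P_i$ free on $Z_i$. It is obtained by choosing equivariant complements to the images of the insertion maps and iterating. All its terms are supported on $|J|-|I|=k$. By the first fundamental theorem, $Z_0$ is the trivial representation of $S_0\times S_k$.

Fix $r$ and $l$. For a diagram module $\mathcal M$, put
$$\Phi(\mathcal M)=\bigoplus_\Gamma\big(\mathcal M(\mathrm{Out}\,\Gamma,\mathrm{In}\,\Gamma)\otimes\mathrm{sgn}_{\mathrm{Vert}\,\Gamma}\big)_{\mathrm{Aut}\,\Gamma}.$$
Here $\Gamma$ runs over the isomorphism classes of finite collections of vertices, together with the two sinks, with nothing joined. The differential $d_0$ splits a vertex and applies insertion to the new output and the new input.

If $\mathcal M$ is free on $Z$, then $\Phi(\mathcal M)$ is the complex of graphs whose unmatched outputs (*roots*) and leaves are decorated by $Z$. So $d_0^2=0$ for free modules, and hence for all modules. The functor $\Phi$ is exact. The map $\Phi(P_0)\to\Phi(\mathcal I)$ is the part of $(G,d_0)\to(C,d_0)$ of degree $r$ in $\eta$. Writing $K_r$ for its kernel, we obtain an exact sequence of complexes
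$$\cdots\to\Phi(P_2)\to\Phi(P_1)\to K_r\to0.\tag{4}$$

Equation (3) holds for all graphs in (4). So each has at most $k$ vertices, and hence at most $k$ roots.

Write $[\beta]$ for the irreducible representation of a symmetric group indexed by the partition $\beta$.

**Lemma 4.** Let $i\ge1$, and let $[\beta]\boxtimes[\alpha]$ be a constituent of $Z_i$ with $R=|\beta|\le k$. Then one of the following holds.

(a) For some $m,\nu\ge0$,
$$\beta=(1+\nu,1^{n+m-1}),\quad\alpha=(k,1+m,1^{n+\nu-1}),\quad i=1+m+\nu,\quad R=n+m+\nu.$$

(b) $R\ge2n$ and $R-i\ge2n-2$.

Each term of type (a) with $R\le k$ occurs exactly once.

This is a form of Lascoux's resolution [La] for modules of covariants; compare [EH, SSW]. We derive it from Kostant's theorem, a connection that also appears in [EH].

*Proof.* Apply Schur–Weyl duality with purely odd spaces $E$ and $F$ of large dimension, and let $g=\dim E$. Then $[\beta]\boxtimes[\alpha]$ becomes $S_{\beta'}E\otimes S_{\alpha'}F$, where a prime denotes the transposed partition. The resolution becomes a minimal free $\mathrm{Sym}(E\otimes F)$-resolution of
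$$\big(\Lambda(E\otimes V^*)\otimes\Lambda(F\otimes V)\otimes S^kV^*\big)^{GL(V)}.$$
We have
$$\Lambda(E\otimes V^*)\cong\Lambda(E^*\otimes V)\otimes(\det E)^n\otimes(\det V)^{-g}.$$
By the Cauchy formula for $\Lambda((E^*\oplus F)\otimes V)$, our module is
$$S_\lambda(E^*\oplus F)\otimes(\det E)^n,\qquad\lambda=(n^g,1^k).$$
Multiplication by $E\otimes F$ is the action of the abelian nilradical $\mathfrak n=\mathrm{Hom}(E^*,F)\subset gl(E^*\oplus F)$. So $Z_i$ corresponds to $H_i(\mathfrak n;S_\lambda)\otimes(\det E)^n$.

Let $\delta=(g,\dots,1\mid0,-1,\dots)$, so that
$$\lambda+\delta=(n+g,\dots,n+1\mid 1,0,\dots,2-k,\,-k,-k-1,\dots).$$
By Kostant's theorem [Ko], $H_i(\mathfrak n;S_\lambda)$ has one irreducible summand, of highest weight $\mu-\delta$, for each rearrangement $\mu$ of $\lambda+\delta$ that decreases within both blocks and has $i$ inversions.

Such a rearrangement exchanges $c$ entries $n+1+a_1,\dots,n+1+a_c$ of the first block with $c$ entries $1-b_1,\dots,1-b_c$ of the second, where $a_j,b_j\ge0$. The number $R$ is the increase in the sum of the second block. Computing this sum and counting inversions gives
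$$R=cn+\sum a_j+\sum b_j,\qquad i=c+\sum a_j+\sum b_j-\#\{j:b_j>k\}.$$
Thus $c\ge2$ implies (b).

For $c=1$, write $a_1=\nu$ and $b_1=m$. Since $R\le k$, we have $m<k$, and so $i=1+m+\nu$. Subtracting $\delta$ and twisting by $(\det E)^n$ gives
$$\beta'=(n+m,1^\nu),\qquad\alpha'=(n+\nu+1,2^m,1^{k-m-1}).$$
This is (a). ∎

### 4.2. Counting vertices

**Lemma 5.** If $i\ge1$ and $H^j(\Phi(P_i))\ne0$, then $j-i\ge\rho_0+1$.

*Proof.* We treat one constituent of $Z_i$ at a time. Each root is the output of a vertex, so $j\ge R$. In case (b) this gives $j-i\ge2n-2\ge\rho_0+1$.

In case (a), Pieri's rule gives
$$[\beta]\subset\mathrm{Ind}(\mathrm{sgn}_{n+m}\otimes 1_\nu),\qquad[\alpha]\subset\mathrm{Ind}(\mathrm{sgn}_{n+\nu+1}\otimes1_{k-1}\otimes1_m).$$
So the complex in question is a direct summand of the complex $G_{m,\nu}$ of graphs with the following labels:

- $n+m$ roots have an odd label $\theta$, and $\nu$ roots have an even label;
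- $n+\nu+1$ leaves have an odd label $u$;
- $k-1$ leaves have the even label $x$, and $m$ leaves have another even label $x'$.

By Theorem F and the Künneth formula, $H^*(G_{m,\nu})$ is spanned by binary graphs. Take a nonzero binary graph with $j$ vertices, and put $e=j-R$. Then
$$j-i=n-1+e.$$

Since $u$ is odd, no vertex or sink carries two leaves $u$. Call a vertex *marked* if it carries a leaf $u$. There are two sinks, so at least $n+\nu-1$ vertices are marked.

Call a tree with root $\theta$ a *comb* if all its vertices are marked. A comb with $a\ge1$ vertices has the form
$$\theta\big(Q_2(u,Q_2(u,\dots,Q_2(u,z)\dots))\big),\qquad z\in\{x,x'\}.$$
It contains $a$ odd vertices, $a$ odd leaves and one odd root. It is therefore odd, and **no comb can occur twice**.

Let $h$ be the number of combs. Each of the other $n+m-h$ trees with root $\theta$ contains an unmarked vertex. So $j\ge(n+\nu-1)+(n+m-h)$, that is,
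$$e\ge n-1-h.\tag{5}$$

On the other hand, each of the $R$ trees ending in a root has at least one vertex, and there are at most two combs of each length. Hence $e$ is at least the sum of the first $h$ terms of the sequence $0,0,1,1,2,2,\dots$:
$$e\ge\lfloor(h-1)^2/4\rfloor.\tag{6}$$

By (6), $h-1\le\sqrt{4e+1}$. Then (5) gives $n-2\le e+\sqrt{4e+1}$, or equivalently
$$(\sqrt{4e+1}+2)^2\ge4n-3.$$
Solving for $e$ gives $e\ge n-\sqrt{4n-3}$. Since $e$ is an integer,
$$j-i\ge2n-1-\lfloor\sqrt{4n-3}\rfloor=\rho_0+1.\qquad∎$$

**Proof of Proposition 3.** By Lemma 4, the resolution (4) is finite. So $H^p(K_r,d_0)$ is filtered by subquotients of the groups $H^{p+i-1}(\Phi(P_i))$, $i\ge1$. By Lemma 5, these groups vanish for $p\le\rho_0+1$. The finite filtration by $r$ gives the same vanishing for $H^p(K,d)$. ∎

### 4.3. End of the proof

By Proposition 3, the map $H^p(G)\to H^p(C)$ is bijective for $p\le\rho_0$ and injective for $p=\rho_0+1$. If $n\ge4$, then $4n-3<n^2$, so $\rho_0=\rho(n)$. Propositions 1 and 2 then prove Theorem A for $n\ge4$. Two cases remain.

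**The case $n=2$, $p=1$.** The map is injective. The dimensions of its source and target agree, by Proposition 2 and Theorem II of [LO1].

**The case $n=3$, $p=2$.** It suffices to show that every $d_0$-cocycle $c\in K^3$ is zero. Evaluate graphs on the fields $v_i(e^{f_i}-1-f_i)$, $i=1,2,3$. This writes $c$ as a formal polynomial in the pairings of $v_1,v_2,v_3,x$ with $f_1,f_2,f_3,\eta,\xi$, linear in each $v_i$.

By the second fundamental theorem, $c$ is a combination of the $4\times4$ minors of the matrix of pairings. By linearity in the $v_i$, the coefficients involve only the pairings with $x$. Hence
$$c=\langle v_1\wedge v_2\wedge v_3,\Omega\rangle,\qquad\iota_x\Omega=0,$$
where $\Omega$ is a 3-form in $f_1,f_2,f_3,\eta,\xi$ with such coefficients.

Consider the coefficients of $f_1\wedge f_2\wedge f_3$, $f_i\wedge f_j\wedge\eta$ and $f_i\wedge f_j\wedge\xi$ in $\Omega$. They can be read off from those graphs in $c$ that have three one-vertex components, at least two of which are wheels.

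The differential $d_0$ preserves the number of wheels and the number of trees containing a vertex. So the graphs with three such components, at least two of them wheels, span a direct summand of $(G,d_0)$. This summand begins in degree $3$. Its $H^3$ is zero, because $w_1^2=0$. It therefore contains no nonzero 3-cocycle, and the coefficients above vanish.

Thus $\Omega=\eta\wedge\xi\wedge\Omega'$, with $\Omega'$ a combination of the $f_i$. The equation $\iota_x\Omega=0$ forces $\tau\,\xi\wedge\Omega'=0$. So $c=0$, and Theorem A is proved. ∎

## 5. Proof of Theorem C

**Part 1.** Here $l=0$ and $k=2n+1-\kappa<2n$, so case (b) of Lemma 4 does not occur.

Consider a nonzero binary graph in some $G_{m,\nu}$, with any value of $r$. Suppose it has $j$ vertices, $h$ combs ending in $x$, and $h'\le m$ combs ending in $x'$. By (3), $k=j+r$. Each leaf $u$ lies on its own marked vertex or on the sink $\eta$. Counting unmarked vertices as before gives
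$$k\ge(n+\nu+1)+(n+m-h-h'),$$
that is,
$$h\ge\kappa+\nu+(m-h').$$

The $h$ combs ending in $x$ have distinct lengths. So the number of leaves $u$ that they use is at least
$$h(h+1)/2\ \ge\ n+1+\nu(\kappa+1).$$
Only $n+1+\nu$ such leaves exist. Hence $\nu=0$, $h=\kappa$ and $m=h'$. No leaves $u$ are left for other combs, so $m=h'=0$. Equality holds throughout, and the graph consists of the combs of lengths $1,\dots,\kappa$ together with $n-\kappa$ copies of $\theta(y)$.

This graph is nonzero, since $\theta(y)$ is even. It is not a coboundary, since contracting any internal edge produces a vertex with two leaves $u$. So all the complexes $G_{m,\nu}$ together have one-dimensional cohomology. It lies in degree $k$ of $G_{0,0}$.

The leaf representation of $G_{0,0}$ is $[k,1^n]\oplus[k-1,1^{n+1}]$. The second summand embeds in $\mathrm{Ind}(\mathrm{sgn}_{n+2}\otimes1_{k-2})$. With $n+2$ leaves $u$, the same count would require $\kappa+1$ combs, which use at least $n+2+\kappa$ such leaves. This is impossible. So the class lies in the first summand, which is the one belonging to $\Phi(P_1)$.

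By (4) and the filtration by $r$, the space $H^*(K,d)$ is one-dimensional and lies in degree $k$. By the long exact sequence, either $H^{k-1}(G)\to H^{k-1}(C)$ is not surjective, or $H^k(G)\to H^k(C)$ is not injective. Proposition 2 now gives the claim. The numerical bound follows from $\kappa>\sqrt{2n}-\frac12$.

**Part 2.** Let $n=2$ and $k=l+3$. Write $V_a$ for the irreducible $SL_2$-module of dimension $a$. The part of $L_1$ of Euler degree $i$ is $V_{i+3}\oplus V_{i+1}$, and $S^rV^*=V_{r+1}$. By the Clebsch–Gordan rule, the part of $\Lambda^pL_1\otimes S(V^*)$ of Euler degree $3$ decomposes as follows.

| $p$ | decomposition |
|---|---|
| 0 | $V_4$ |
| 1 | $3V_6+5V_4+3V_2$ |
| 2 | $V_8+5V_6+7V_4+6V_2$ |
| 3 | $V_6+3V_4+V_2$ |

The space $C^p$ consists of the equivariant maps from this module to
$$S^{l+3}V^*\otimes S^lV=V_4\oplus V_6\oplus\dots\oplus V_{2l+4}.$$
For $l\ge2$, the dimensions of $C^0,\dots,C^3$ are therefore $1,8,13,4$. So the Euler characteristic of $C$ is $2$. Since $H^0(C)=0$ by Theorem A, we get $\dim H^2(C)\ge2$. ∎

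## References

- [AAL] B. Agrebaoui, F. Ammar, P. Lecomte, *On the cohomology of the spaces of differential operators acting on skewsymmetric tensor fields or on forms, as modules of the Lie algebra of vector fields*, arXiv:math/0208251.
- [AAO] B. Agrebaoui, F. Ammar, V. Ovsienko, *Multi-parameter deformations of the module of symbols of differential operators*, arXiv:math/0011048.
- [Bo] S. Bouarroudj, *On sl(2)-relative cohomology of the Lie algebra of vector fields and differential operators*, arXiv:math/0502372.
- [CO] W. Casselman, M. S. Osborne, *The 𝔫-cohomology of representations with an infinitesimal character*, Compositio Math. 31 (1975).
- [Do] V. Dotsenko, *Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads*, arXiv:2311.18594.
- [EH] T. Enright, M. Hunziker, *Resolutions and Hilbert series of determinantal varieties and unitary highest weight modules*, J. Algebra 273 (2004).
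- [FF] B. Feigin, D. Fuks, *Homology of the Lie algebra of vector fields on the line*, Funct. Anal. Appl. 14 (1980).
- [Fu] D. Fuks, *Stable cohomologies of a Lie algebra of formal vector fields with tensor coefficients*, Funct. Anal. Appl. 17 (1983).
- [Ko] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).
- [La] A. Lascoux, *Syzygies des variétés déterminantales*, Adv. Math. 30 (1978).
- [Le] P. Lecomte, *On the cohomology of sl(m+1,ℝ) acting on differential operators and sl(m+1,ℝ)-equivariant symbol*, arXiv:math/9801121.
- [LO1] P. Lecomte, V. Ovsienko, *Projectively invariant symbol map and cohomology of vector fields Lie algebras intervening in quantization*, arXiv:dg-ga/9611006.
- [LO2] P. Lecomte, V. Ovsienko, *Cohomology of the vector fields Lie algebra and modules of differential operators on a smooth manifold*, Compositio Math. 124 (2000); arXiv:math/9905058.
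- [Lo] M. Losik, *On the cohomologies of infinite-dimensional Lie algebras of vector fields*, Funct. Anal. Appl. 4 (1970), 127–135.
- [Ma] M. Markl, *Natural differential operators and graph complexes*, Differential Geom. Appl. 27 (2009).
- [Me] S. Merkulov, *PROP profile of deformation quantization and graph complexes with loops and wheels*, arXiv:math/0412257.
- [SSW] S. Sam, A. Snowden, J. Weyman, *Homology of Littlewood complexes*, Selecta Math. 19 (2013).
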